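\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\IB}{\mathbb B}
\newcommand{\lo}{\widetilde{\mathbb D}_{q,p}^n}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tod}{\xrightarrow[n\to\infty]{\mathrm d}}
\newcommand{\bY}{\overline Y}
\newcommand{\bG}{\overline G}
\newcommand{\sG}{\mathscr G}
\allowdisplaybreaks

\begin{document}
\title{\bf Limit theorems for Lorentz balls\\ in the full range of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
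\small
We study a random vector uniformly distributed on the normalized unit ball of the Lorentz space $\ell_{q,p}^n$. The limit of its empirical distribution was found by Kabluchko, Prochno and Sonnleitner for $p=1<q$ and by Matzberger and Prochno for $1<p<q<\infty$. For all $0<p,q\le\infty$ we determine the limit, find the exact order of the Kolmogorov distance to it, and prove a functional central limit theorem. The limit has compact support if $p<q$ and Pareto tails if $p>q$, and the rate $n^{-1/2}$ holds precisely when $q\le2p$. We also obtain limit laws for the largest coordinate and the asymptotic volume radius. The latter confirms a conjecture of Dole\v zalov\'a and Vyb\'iral on weak $\ell_q$ balls. The proofs rest on an exact representation of the uniform distribution by independent exponential random variables.
\end{abstract}

\section{Introduction}

Many questions about the shape of a high-dimensional body are questions about a random point in it. For the unit ball of $\ell_p^n$ they are accessible because such a point can be built from independent random variables, as shown by Schechtman and Zinn \cite{SZ} and by Rachev and R\"uschendorf \cite{RR}; see also \cite{BGMN}. For Orlicz balls, Kabluchko and Prochno \cite{KP} found an asymptotic substitute in terms of Gibbs measures. In both cases the ball is a sublevel set of a sum in which each term involves one coordinate.

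Lorentz balls are not of this form. For $0<p,q\le\infty$, the space $\ell_{q,p}^n$ is $\R^n$ with the (quasi-)norm
\[
\|x\|_{q,p}:=\big\|(k^{1/q-1/p}x_k^*)_{k=1}^n\big\|_p ,
\]
where $x_1^*\ge\dots\ge x_n^*$ are the ordered absolute values of the coordinates. Its unit ball is denoted by $\IB_{q,p}^n$. The scale contains $\ell_q^n$ (for $p=q$) and weak $\ell_q^n$ (for $p=\infty$).

Dole\v zalov\'a and Vyb\'iral \cite{DV} proved that $\vol_n(\IB_{q,p}^n)^{1/n}\asymp n^{-1/q}$ for $q<\infty$. They showed that $\vol_n(\IB_{q,\infty}^n)/\vol_n(\IB_{q,q}^n)$ grows exponentially if $q\le2$, and conjectured this for every finite $q$. Kabluchko, Prochno and Sonnleitner \cite{KPS} initiated the probabilistic study. For $p=1\le q$ they represented the uniform distribution by exponential random variables, and derived the limit of the empirical distribution of the coordinates and the fluctuations of the largest one. For $1\le p\le q<\infty$ they conjectured that the limit is described by a boundary value problem. Matzberger and Prochno \cite{MP} recently proved this for $1<p<q<\infty$ by means of a large deviation principle. They also obtained the volume radius and a Poincar\'e--Maxwell--Borel principle in that range. Their limit theorems are laws of large numbers, with no statement on the size or the law of the fluctuations.

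The aim of this paper is to remove all restrictions on $p$ and $q$ and to describe the fluctuations. We read the ordered coordinates as a Markov chain that runs from the smallest to the largest, in the spirit of R\'enyi's representation of order statistics \cite{Ren}. The iterated integrals that govern this chain appear in \cite{DV} for $p=1$ and $p=\infty$, and in general they cannot be evaluated. The main point is that, for $p<\infty$, their logarithmic derivatives obey maximum principles with constants independent of the dimension. This allows us to linearize the chain. The proofs do not use the results of \cite{KPS,MP}.

\section{Main results}

Throughout, $0<p,q\le\infty$ are fixed. We leave out the cube $p=q=\infty$, whose coordinates are independent. Put
\[
\gamma:=\frac1q-\frac1p,\qquad
s_n:=\begin{cases}n^{\gamma}&:q<\infty,\\ \big(\log(n+1)/n\big)^{1/p}&:q=\infty,\end{cases}
\qquad \lo:=n^{1/p}s_n\,\IB_{q,p}^n .
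\]
This is the normalization of \cite{KPS}. For $p<\infty$ we write $a:=p/q\in[0,\infty)$ and $w_k:=k^{a-1}s_n^{-p}$, so that $\lo=\{x:\sum_k w_k(x_k^*)^p\le n\}$. For $p=\infty$ we have $\lo=\{x:x_k^*\le(n/k)^{1/q}\text{ for all }k\}$. The vector $X^{(n)}$ is always uniformly distributed on $\lo$.

We begin with the representation. For $x\ge0$ let $\varphi_k(x):=\exp(-w_kx^p/p)$ if $p<\infty$, and let $\varphi_k$ be the indicator function of $[0,(n/k)^{1/q}]$ if $p=\infty$. Define
\[
Z_0:=1,\qquad Z_k(x):=\int_x^\infty\varphi_k(y)Z_{k-1}(y)\dd y,\qquad H_k(x):=\log\frac{Z_k(0)}{Z_k(x)} .
\]
For $k\ge1$, the function $H_k$ is an increasing bijection from $\{Z_k>0\}$ onto $[0,\infty)$.

\begin{thmalpha}\label{A}
Let $E_0,\dots,E_n$ be independent standard exponential random variables, and define $Y_n,\dots,Y_1$ by
\begin{equation}\label{chain}
Y_{n+1}=0,\qquad H_k(Y_k)=H_k(Y_{k+1})+E_k .
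\end{equation}
Let $R:=\big(\frac1n(\sum_kw_kY_k^p+pE_0)\big)^{1/p}$ if $p<\infty$, and $R:=1$ if $p=\infty$. Then
\[
X^{(n)}\overset{\mathrm d}{=}R^{-1}\big(\varepsilon_1Y_{\pi(1)},\dots,\varepsilon_nY_{\pi(n)}\big),
\]
where the signs $\varepsilon_k$ and the permutation $\pi$ are uniformly distributed, and independent of each other and of the $E_k$. If $p<\infty$, then $R$ is independent of $Y/R$, and $nR^p/p$ is gamma distributed with shape $n/p+1$ and scale $1$.
\end{thmalpha}

For $p=1$ the $H_k$ are linear and one recovers the representation in \cite{KPS}. We denote by $\bY_1>\dots>\bY_n$ the deterministic solution of \eqref{chain} with every $E_k$ replaced by $1$.

Next we describe the limit. For $p,q<\infty$ consider the problem proposed in \cite{KPS},
\begin{equation}\label{bvp}
G''(x)=-G'(x)\big(1-G(x)\big)^{p/q-1}x^{p-1}\ \text{ on }(0,r),\qquad G(0)=0,\quad G(r-)=1,\quad G'(r-)=0 .
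\end{equation}
A solution is a pair of $r\in(0,\infty]$ and $G\in C[0,r)\cap C^2(0,r)$ with $G'>0$, and we put $G=1$ on $[r,\infty)$. In the two remaining cases we define
\[
G(x):=\min\{x,1\}\quad\text{if }q=\infty,\qquad
G(x):=\int_0^x q\max\big\{y,(q+1)^{1/q}\big\}^{-q-1}\dd y\quad\text{if }p=\infty .
\]
Let $\nu_{q,p}$ be the probability measure on $\R$ with density $\frac12G'(|x|)$.

\begin{thmalpha}\label{B}
\begin{enumerate}
\item[(i)] For $p,q<\infty$, problem \eqref{bvp} has exactly one solution. We have $r<\infty$ if and only if $p<q$. If $p>q$, then $1-G(x)\sim(1+1/\gamma)^{1/(p\gamma)}x^{-1/\gamma}$ as $x\to\infty$.
\item[(ii)] For all $p,q$, let $K_n$ be the Kolmogorov distance between $\frac1n\sum_i\delta_{X_i^{(n)}}$ and $\nu_{q,p}$, and let
\[
\epsilon_n:=\begin{cases}n^{-1/2}&:q\le2p,\\ n^{-p/q}&:2p<q<\infty,\\ 1/\log n&:q=\infty.\end{cases}
\]
Then both $K_n/\epsilon_n$ and $\epsilon_n/K_n$ are bounded in probability. In particular, the empirical distribution converges weakly to $\nu_{q,p}$ in probability.
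\end{enumerate}
\end{thmalpha}

For the fluctuations we need three functions on $(0,1]$. Let $Q$ be the inverse of $1-G$, and let
\[
L(t):=Q(t)\,G'(Q(t)),\qquad N(t):=t-\gamma L(t).
\]
Let $\sG$ be the continuous centered Gaussian process on $[0,1]$ with $\sG(0)=0$ and
\begin{equation}\label{cov}
\IE\,\sG(s)\sG(t)=N(s)N(t)\int_t^1\frac{\dd v}{N(v)^2}-\frac{L(s)L(t)}{p},\qquad 0<s\le t\le1 .
\end{equation}
For $q=\infty$ this is a standard Brownian bridge. For $p=\infty$ the function $N$ vanishes on $(0,\frac1{q+1}]$, and we set $\sG=0$ there; on $[\frac1{q+1},1]$ the process is then a Brownian bridge. Write $G_n$ for the empirical distribution function of $|X_1^{(n)}|,\dots,|X_n^{(n)}|$, and $\bG_n$ for that of $\bY_1,\dots,\bY_n$. Convergence of processes takes place in $D[0,\infty]$ with the uniform norm.

\begin{thmalpha}\label{C}
\begin{enumerate}
\item[(i)] If $q<2p$, then $\sqrt n\,(G_n-G)\tod\sG\circ(1-G)$.
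\item[(ii)] If $p<\infty$ and $q$ is arbitrary, then $\sqrt n\,(G_n-\bG_n)\tod\sG\circ(1-G)$.
\item[(iii)] If $p<q<\infty$, then $n^{p/q}(\bG_n-G)\to\Upsilon\circ(1-G)$ uniformly, where $\Upsilon(0):=0$ and
\[
\Upsilon(t):=\zeta(1-p/q)\,|\gamma|\,r^pN(t)\int_t^1\frac{\dd v}{N(v)^2}.
\]
Here $\zeta$ is the Riemann zeta function, so $\Upsilon<0$ on $(0,1)$. If $q=\infty$, then $\|\bG_n-G\|_\infty\asymp1/\log n$.
\end{enumerate}
\end{thmalpha}

The largest coordinate has Gumbel fluctuations if $1\le p=q<\infty$, see \cite{KPT}. Off the diagonal there are four regimes.

\begin{thmalpha}\label{D}
Let $q<\infty$ and $p\ne q$. If $p<q$, then $\bY_1\to r$. Moreover:
\begin{enumerate}
\item[(i)] If $q<p$, then $n^{-\gamma}\|X^{(n)}\|_\infty$ converges in distribution to a finite positive random variable that has a density.
\item[(ii)] If $p<q<2p$, then, with $\kappa(j):=\sum_{i\le j}i^{p/q-1}$,
\[
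n^{1-p/q}\big(\|X^{(n)}\|_\infty-\bY_1\big)\tod r^{1-p}\sum_{j=1}^\infty\frac{E_j-1}{\kappa(j)} .
\]
\item[(iii)] If $q=2p$, then $\sqrt{n/\log n}\,\big(\|X^{(n)}\|_\infty-\bY_1\big)\tod\mathscr N(0,r^{2-2p}/4)$.
\item[(iv)] If $q>2p$, then $\sqrt n\,\big(\|X^{(n)}\|_\infty-\bY_1\big)\tod\mathscr N(0,\sigma^2)$, where
\[
\sigma^2:=r^2\Big(\gamma^2\int_0^1\frac{\dd v}{N(v)^2}-\frac1p\Big)\in(0,\infty).
\]
\end{enumerate}
\end{thmalpha}

For $p=1<q$ one has $r=1/(q-1)$ and $N(t)=t^{1/q}$, and (ii)--(iv) become the corresponding theorem of \cite{KPS}. We close with two consequences that now hold in the whole range.

\begin{corollary}\label{pmb}
For each fixed $k$, the law of $(X_1^{(n)},\dots,X_k^{(n)})$ converges weakly to $\nu_{q,p}^{\otimes k}$.
\end{corollary}

\begin{corollary}\label{volume}
We have $\vol_n(\lo)^{1/n}\to2e^{1/q}/G'(0)$. In particular, for every $0<q<\infty$,
\[
\lim_{n\to\infty}\bigg(\frac{\vol_n(\IB_{q,\infty}^n)}{\vol_n(\IB_{q,q}^n)}\bigg)^{1/n}=\frac{(1+1/q)^{1+1/q}}{\Gamma(1+1/q)}>1 .
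\]
\end{corollary}

\begin{remark}
The last formula proves the conjecture from \cite{DV}. For $1\le p\le q<\infty$, Theorem~\ref{B}\,(i), the weak convergence in Theorem~\ref{B}\,(ii), Corollary~\ref{pmb} and the existence of the limit in Corollary~\ref{volume} are known from \cite{RR,KPS,MP}. We do not extend the large deviation principle of \cite{MP}, and we do not determine the fluctuations of the largest coordinate for $q=\infty$.
\end{remark}

\section{Proofs of the main results}

Constants $c,C>0$ and those implied by $O(\cdot)$ depend only on $p$ and $q$, and $n$ is assumed to be large. In Sections~\ref{s:limit}--\ref{s:finite} we assume $p<\infty$ and write
\[
p_-:=\min\{p,1\},\qquad p_+:=\max\{p,1\},\qquad W_k:=w_1+\dots+w_k .
\]
We will use repeatedly that, by a change of variables,
\begin{equation}\label{scaling}
H_k(x)=\widehat H_k(x/s_n)\quad\text{with functions }\widehat H_k\text{ that do not depend on }n .
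\end{equation}

\subsection{Proof of Theorem \ref{A}}

Let $Y$ have density $Z_n(0)^{-1}\prod_k\varphi_k(y_k)$ on $\mathcal W:=\{y_1\ge\dots\ge y_n\ge0\}$. Integrating out $y_1,\dots,y_{k-1}$ produces the factor $Z_{k-1}(y_k)$. Hence
\[
\IP[Y_k>x\mid Y_{k+1},\dots,Y_n]=Z_k(x)/Z_k(Y_{k+1}),\qquad x\ge Y_{k+1}.
\]
So the variables $H_k(Y_k)-H_k(Y_{k+1})$ are independent and standard exponential, and $Y$ has the law given by \eqref{chain}. For $p=\infty$, this is the uniform law on $\lo\cap\mathcal W$.

For $p<\infty$ we normalize as in \cite{BGMN}. The density of $(Y,E_0)$ is proportional to $e^{-nR^p/p}$. Therefore $(Y/R,R)$ has density proportional to $R^{n+p-1}e^{-nR^p/p}$ on $(\lo\cap\mathcal W)\times(0,\infty)$. The theorem follows, since $\lo$ is invariant under permutations and sign changes. \qed

\subsection{Proof of Theorem \ref{B}\,(i)}\label{s:limit}

Put $\theta(t):=t^{a-1}Q(t)^p$ if $q<\infty$. The differential equation in \eqref{bvp} is equivalent to
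\begin{equation}\label{QL}
Q'=-Q/L,\qquad L'=\theta-1\qquad\text{on }(0,1).
\end{equation}
For $q=\infty$ we have $Q=L=1-t$, and \eqref{QL} holds with $\theta:=0$.

\emph{Uniqueness.} Every solution satisfies $G'(x)=G'(0)\exp(-\int_0^xy^{p-1}(1-G(y))^{a-1}\dd y)$ with $0<G'(0)<\infty$. By Gronwall's inequality, it is determined by $G'(0)$. Suppose that $G_1'(0)>G_2'(0)$ for two solutions. Then $Q_1<Q_2$ on a maximal interval $(t_*,1)$. Since $L_1(1)=L_2(1)=0$, equations \eqref{QL} show that on this interval $L_1-L_2$ is positive and decreasing, and $Q_1/Q_2$ is increasing. The ratio thus stays away from $1$, so that $t_*=0$. It follows that $\liminf_{x\uparrow r_1}xG_1'(x)>0$. This contradicts $G_1'(r_1-)=0$ if $r_1<\infty$, and the integrability of $G_1'$ if $r_1=\infty$.

\emph{Existence.} For $a=1$, take $G'$ proportional to $e^{-x^p/p}$. Otherwise let $V:=t/L$ and $U:=\theta V$, and let a dot denote $t\frac{\mathrm d}{\mathrm dt}$. In the time $\log t$, the system \eqref{QL} becomes autonomous:
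\[
\dot\theta=p\theta(\gamma-V),\qquad \dot V=V(1+V-\theta V),\qquad\text{and so}\qquad \dot U=U\big(a-U+(1-p)V\big).
\]
If $0<a<1$, then $(U,V)=(a,0)$ is a saddle with eigenvalues $-a$ and $1-a$, and we follow the unstable branch with $V>0$. If $a>1$, then $(\theta,V)=(1+1/\gamma,\gamma)$ is a saddle, since the Jacobian has determinant $-p\gamma(1+\gamma)$. Here we follow the unstable branch that enters $\{\theta<1+1/\gamma,\ V>\gamma\}$.

From any point of the orbit onwards, $V-\gamma$ is bounded below by a positive constant. This is clear if $\gamma<0$. If $\gamma>0$, it holds because $\theta$ decreases while $V>\gamma$, so that $\dot V>0$ whenever $V$ is close to $\gamma$. If the orbit existed for all times, we would have $\theta\to0$ and eventually $\dot V\ge V^2/2$, which is impossible. So $V$ blows up in finite time, and we shift time so that this happens at $t=1$.

Define $L:=t/V$ and $Q:=(t^{1-a}\theta)^{1/p}$. They solve \eqref{QL}, and $N=L(V-\gamma)>0$. Near $t=1$ we have $L\le C(1-t)$, so $Q$ and $\theta$ vanish at least like a power of $1-t$. Hence $(\log(L/Q))'=\theta/L$ is integrable there, and
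\begin{equation}\label{at1}
L(t)\sim1-t,\qquad L(t)/Q(t)\to G'(0)\in(0,\infty)\qquad\text{as }t\to1 ,
\end{equation}
where $G$ is defined by $G(Q(t))=1-t$. If $0<a<1$, then $V=t^{1-a+o(1)}$ as $t\to0$, so $1/L$ is integrable at $0$ and $L(0+)=0$. Altogether, as $t\to0$,
\begin{equation}\label{at0}
\begin{aligned}
&Q\to r<\infty,\quad L\sim r^pt^a/a&&\text{if }0<a<1,\\
&\theta\sim p\log(1/t),\quad L\sim t\theta&&\text{if }a=1,\\
&\theta\to1+1/\gamma,\quad L\sim t/\gamma&&\text{if }a>1 .
\end{aligned}
\end{equation}
In each case $G'(Q)=L/Q\to0$, so $G$ solves \eqref{bvp}. The assertions on $r$ and on the tail follow from \eqref{at0}. \qed

\medskip
For all $a\ge0$ we have $N>0$ on $(0,1]$, and \eqref{QL}--\eqref{at0} give
\begin{equation}\label{regular}
\frac{1+|L'|}{L}\le\frac{C}{t(1-t)},\qquad|\theta'|\le\frac{C\theta}{t(1-t)} .
\end{equation}
Let $\alpha:=(L-tL')/N$. Differentiation, with $t\theta'=-p\theta N/L$, yields
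\begin{equation}\label{ident}
\frac{N'}{N}=\frac{L'+\alpha}{L},\qquad\Big(\frac LN\Big)'=-\frac\alpha N,\qquad(\alpha L)'=p\theta-\alpha^2 .
\end{equation}

\subsection{Two maximum principles}

Let $\partial:=x\frac{\mathrm d}{\mathrm dx}$ be the derivative with respect to $\log x$. For $k\ge1$ define the following functions on $(0,\infty)$:
\[
g_k:=\partial H_k=x\varphi_kZ_{k-1}/Z_k,\qquad\alpha_k:=\partial g_k/g_k,\qquad\psi_k:=\partial^2g_k/\partial g_k .
\]
With $g_0:=0$, logarithmic differentiation gives
\begin{equation}\label{rec}
g_k=g_{k-1}+w_kx^p-1+\alpha_k,\qquad\text{and hence}\qquad g_k=W_kx^p+\sum_{i\le k}(\alpha_i-1).
\end{equation}

\begin{lemma}\label{l:space}
For all $k$ we have $p_-\le\alpha_k\le p_+$ and $p_-\le\psi_k\le p_+$. In particular, $|\partial\alpha_k|\le C$, and $g_k$ is increasing, convex in $\log x$ and concave in $x^{p_+}$.
\end{lemma}

\begin{proof}
We use induction on $k$; terms containing $g_0$ vanish. Differentiating \eqref{rec},
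\[
\partial\alpha_k=\alpha_kg_k-\partial g_{k-1}-pw_kx^p=g_{k-1}(\alpha_k-\alpha_{k-1})+w_kx^p(\alpha_k-p)+\alpha_k(\alpha_k-1).
\]
If $\alpha_k>p_+$ at some point, then $\partial\alpha_k\ge\alpha_k(\alpha_k-1)$ from there on, and $\alpha_k$ blows up at a finite $x$. If $\alpha_k<p_-$ at some point, then the second expression shows that $\alpha_k$ decreases until it is non-positive, and the first that it remains so. Then $g_k$ is bounded, which contradicts the super-polynomial decay of $Z_k$. This proves the bounds on $\alpha_k$, so $\psi_k$ is well defined.

We have $\partial\alpha_k=\alpha_k(\psi_k-\alpha_k)$. Differentiating \eqref{rec} twice therefore gives
\[
\alpha_k\,\partial\psi_k=\partial g_{k-1}\,(\psi_k-\psi_{k-1})+pw_kx^p(\psi_k-p)+2\alpha_k^2(\psi_k-\alpha_k).
\]
If $\psi_k>p_+$ at some point, then $\psi_k$ increases from there on. So $\partial\alpha_k$ is bounded below by a positive constant and $\alpha_k$ is unbounded, a contradiction. The case $\psi_k<p_-$ is symmetric.
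\end{proof}

\begin{lemma}\label{l:time}
For all $k\ge1$ we have $|\log(g_{k+1}/g_k)|\le C/k$ on $(0,\infty)$. If $a\ge1$, then $g_k/g_{k+1}\le k/(k+1)$.
\end{lemma}

\begin{proof}
For positive increasing $g$ let $\mathcal Lg:=g-\partial g/g$. We first note that $\mathcal Lg\le\mathcal L\tilde g$ implies $g\le\tilde g$. Indeed, $f:=\log(g/\tilde g)$ satisfies $\partial f\ge\tilde g(e^f-1)$, and would blow up if it were positive somewhere.

Let $v:=0$ if $a\ge1$ and $v:=2^{p_+/p}-1$ if $a<1$. Put $\mu_k^+:=e^{\max\{\gamma,0\}/k}$ and $\mu_k^-:=(k/(k+v))^{1/p_+}$. Then $(\mu_k^-)^p\le w_{k+1}/w_k\le(\mu_k^+)^p$. By Lemma~\ref{l:space}, it suffices to prove
\[
\tfrac{k+1}{k}\,g_k(\mu_k^-x)\le g_{k+1}(x)\le\tfrac{k+1}{k}\,g_k(\mu_k^+x).
\]
Let $\mu_k=\mu_k^\pm$ and $\tilde g(x):=\frac{k+1}kg_k(\mu_kx)$. By \eqref{rec},
\[
\mathcal L\tilde g(x)=\tfrac1kg_k(\mu_kx)+g_{k-1}(\mu_kx)+w_k\mu_k^px^p-1,\qquad\mathcal Lg_{k+1}(x)=g_k(x)+w_{k+1}x^p-1 .
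\]
So we need that $\frac1kg_k(\mu_kx)+g_{k-1}(\mu_kx)$ is at least $g_k(x)$ for the sign $+$, and at most $g_k(x)$ for the sign $-$. For $k=1$ this is the monotonicity of $g_1$. For $k\ge2$, the induction hypothesis bounds this sum, in the required direction, by
\[
\tfrac1k\,g_k(\mu_kx)+\tfrac{k-1}k\,g_k(\mu_kx/\mu_{k-1}).
\]
With the weights $\frac1k$ and $\frac{k-1}k$, the point $x$ is the geometric mean of the two arguments for the sign $+$, and their power mean of order $p_+$ for the sign $-$. The convexity and concavity in Lemma~\ref{l:space} complete the induction.
\end{proof}

\subsection{Comparison with the limit profile}

For $y_1\ge\dots\ge y_n\ge y_{n+1}=0$ put
\[
e_k(y):=H_k(y_k)-H_k(y_{k+1}),\qquad T_k(y):=\sum_{j=k}^n\big(e_j(y)-1\big).
\]
Thus $e_k(Y)=E_k$ and $e_k(\bY)=1$. We now show that $m_k:=Q(k/n)$ almost solves the recursion for $\bY$. Let $\beta_n:=1/\log(n+1)$ if $a=0$, $\beta_n:=n^{-a}$ if $0<a<1$, and $\beta_n:=0$ if $a\ge1$.

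\begin{lemma}\label{l:profile}
\begin{enumerate}
\item[(a)] $\sum_k|e_k(m)-1|\le C(\log^3n+n\beta_n)$. If $a>1$, then $\sum_k|e_k(m)-1|/k\le C$.
\item[(b)] If $k/n\to t\in(0,1)$ and $x\to Q(t)$, then $g_k(x)/n\to L(t)$ and $\alpha_k(x)\to\alpha(t)$.
\item[(c)] If $0<a<1$, then $n^{a-1}T_{\lceil nt\rceil}(m)\to\zeta(1-a)|\gamma|r^p\int_t^1\frac{\dd s}{N(s)}$ uniformly on $(0,1]$.
\item[(d)] If $a=0$, then there is $\delta>0$ with $e_k(m)-1\le-c\beta_n$ for $\delta n\le k\le2\delta n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\le k<n$ let $\Lambda_k:=nL(k/n)$ and $\omega_k:=\frac1k+\frac1{n-k}$. With the convention $\Lambda_0:=0$, put
\[
D_k:=g_k(m_k)-\alpha_k(m_k)-\Lambda_k,\qquad d_k:=w_km_k^p-1-\Lambda_k+\Lambda_{k-1}.
\]
For $k\le n-2$ let $\delta_k:=\log(m_k/m_{k+1})=\int_{k/n}^{(k+1)/n}\dd t/L$ and $\lambda_k:=g_k(m_{k+1})/g_k(m_k)$. By \eqref{regular} and Lemma~\ref{l:space},
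\[
\delta_k=O(\omega_k),\qquad\Lambda_k\delta_k=1+O(\omega_k),\qquad\lambda_k=1-\alpha_k(m_k)\delta_k+O(\delta_k^2),\qquad\lambda_k\le e^{-p_-\delta_k}.
\]
Now \eqref{rec} gives $D_1=d_1$ and
\[
D_{k+1}=\lambda_k\big(\Lambda_k+\alpha_k(m_k)+D_k\big)-\Lambda_k+d_{k+1}=\lambda_kD_k+d_{k+1}+O(\omega_k),
\]
because the two terms of order one cancel. With $P_k:=\lambda_1\cdots\lambda_{k-1}$ we obtain
\begin{equation}\label{Dk}
D_k=\sum_{j\le k}\frac{P_k}{P_j}\,d_j+O(\log(k+1)),\qquad\frac{P_k}{P_j}\le\Big(\frac{m_k}{m_j}\Big)^{p_-}\le1 .
\end{equation}
Moreover, $e_k(m)=g_k(m_k)\delta_k(1+O(\delta_k))$, so that
\begin{equation}\label{ek}
e_k(m)-1=D_k\delta_k\big(1+O(\omega_k)\big)+O(\omega_k),\qquad k\le n-2 .
\end{equation}
The last two increments satisfy $e_n(m)=0$ and $e_{n-1}(m)\le g_{n-1}(m_{n-1})/p_-\le C(1+|D_{n-1}|)$.

We claim that
\begin{equation}\label{Dbound}
|D_k|\le C\log^2n+Cn\beta_n(1-k/n)^{p_-}\log(en/k),\qquad\text{and}\quad|D_k|\le C\log(k+1)\ \text{ if }a>1 .
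\end{equation}
If $a>0$, then $d_j=\theta(j/n)-n\int_{(j-1)/n}^{j/n}\theta$, so $|d_j|\le C\theta(j/n)\omega_j$ by \eqref{at0} and \eqref{regular}. For $a\ge1$ this gives \eqref{Dbound} at once. For $0<a<1$ it gives $|d_j|\le Cn^{1-a}j^{a-2}$ for $j\le n/2$ and $|d_j|\le C\omega_j$ for $j>n/2$, and \eqref{Dbound} follows from \eqref{Dk}.

If $a=0$, then $d_1=w_1m_1^p-n$ and $d_j=w_jm_j^p$ for $j\ge2$. For $j\le n/2$ we have $P_j\asymp1$ and $m_j^p/P_j=1+O(j/n)$. So for $k\le n/2$,
\begin{equation}\label{Dzero}
D_k=P_k\big(W_k-n+O(k\beta_n)\big)+O(\log n)=-P_k\,n\beta_n\big(\log(n/k)+O(1)\big)+O(\log n).
\end{equation}
For $k>n/2$ we restart the recursion at $\lfloor n/2\rfloor$ and use that the subsequent terms satisfy $d_jP_k/P_j\le C\beta_nm_k^{p_-}$. This proves \eqref{Dbound}.

If $a<1$, then $(1-t)^{p_-}\log(e/t)/L(t)$ is integrable on $(0,1)$. Hence (a) follows from \eqref{ek} and \eqref{Dbound}. Part (d) follows from \eqref{ek} and \eqref{Dzero}.

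For (b), apply \eqref{Dbound} in dimension $n'=\lfloor n/s\rfloor$, with $s$ close to $1$. Since $s_n/s_{n'}\to s^\gamma$, relation \eqref{scaling} and Lemma~\ref{l:space} show that
\[
\tfrac1n\,g_k\big(s^\gamma Q(st)\big)\to L(st)/s .
\]
At $s=1$, the logarithmic derivative in $s$ of the argument is $-N(t)/L(t)\ne0$, and that of the limit is $tL'(t)/L(t)-1$. So the functions $g_k/n$ converge near $Q(t)$ to a smooth function $g$ with $g(Q(t))=L(t)$ and $(\partial g/g)(Q(t))=\alpha(t)$. They are convex in $\log x$, so they converge locally uniformly together with their derivatives.

For (c), fix $j$ and let $k/n\to t\in(0,1)$. Then $n^{a-1}d_j\to r^p(j^{a-1}-\int_{j-1}^js^{a-1}\dd s)$, and these limits sum to $r^p\zeta(1-a)$. By (b), \eqref{ident} and $(N/L)(0+)=|\gamma|$,
\[
\frac{P_k}{P_j}\to\exp\Big(-\int_0^t\frac\alpha L\Big)=\frac{|\gamma|L(t)}{N(t)} .
\]
Dominated convergence in \eqref{Dk}, together with \eqref{ek}, gives $n^a(e_k(m)-1)\to\zeta(1-a)|\gamma|r^p/N(t)$. Summing over $k$, with the majorant \eqref{Dbound}, proves (c).
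\end{proof}

\subsection{Linearization of the chain}

For $y$ as above put
\[
\Delta_k(y):=H_k(y_k)-H_k(\bY_k),\qquad M_y(x):=\#\{k\le n:y_k>x\}.
\]
By Cauchy's mean value theorem, $\Delta_n=e_n(y)-1$ and, for $k<n$,
\begin{equation}\label{lin}
\Delta_k=\rho_k\Delta_{k+1}+e_k(y)-1,\qquad\rho_k=\frac{g_k(\xi_k)}{g_{k+1}(\xi_k)},
\end{equation}
where $\xi_k>0$ lies between $y_{k+1}$ and $\bY_{k+1}$. The number $\rho_k$ is a function of $y_{k+1}$ only. The next statement is deterministic.

\begin{proposition}\label{p:lin}
Let $y=y^{(n)}$ satisfy $S_n:=1+\max_k|T_k(y)|=o(n)$.
\begin{enumerate}
\item[(a)] We have $y_{\lceil nt\rceil}\to Q(t)$ locally uniformly on $(0,1]$, and $\max_k|\Delta_k|+\|M_y-M_{\bY}\|_\infty\le CS_n$.
\item[(b)] Let $\eta_n\to\infty$ with $\eta_n=o(n)$. Suppose that $T_{\lceil nt\rceil}(y)/\eta_n\to T(t)$ uniformly, where $T\in C[0,1]$ and $T(1)=0$. Then, locally uniformly on $(0,1]$,
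\[
\frac{\Delta_{\lceil nt\rceil}}{\eta_n}\to\Psi_T(t):=T(t)-N(t)\int_t^1\frac{TN'}{N^2}=-N(t)\int_t^1\frac{\dd T}{N}.
\]
\item[(c)] If in addition $\liminf_{t\to0}|\Psi_T(t)|=0$, then $\Psi_T$ extends continuously by $\Psi_T(0)=0$, and $(M_y-M_{\bY})/\eta_n\to\Psi_T\circ(1-G)$ uniformly on $[0,\infty)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: summation by parts.} Let $\Pi_{k,j}:=\rho_k\cdots\rho_{j-1}$. Iterating \eqref{lin} gives, for $k\le l\le n$,
\[
\Delta_k=\Pi_{k,l}\Delta_l+\sum_{j=k}^{l-1}\Pi_{k,j}(T_j-T_{j+1}).
\]
If $\sum_{j=k}^{l-1}(\rho_j-1)_+\le A$, then $j\mapsto\Pi_{k,j}$ is bounded by $e^A$ and has total variation at most $1+2Ae^A$. Hence
\begin{equation}\label{abel}
|\Delta_k|\le C_A\Big(|\Delta_l|+\max_{k\le j\le l}|T_j-T_l|\Big).
\end{equation}

\emph{Step 2: from $\Delta$ to counting functions.} By Lemma~\ref{l:time} and $e_i(\bY)=1$, the increment of $H_k$ over $[\bY_{i+1},\bY_i]$ is $\exp(O(|i-k|/k))$ for $k/2\le i\le\min\{2k,n\}$. So there is $c_0>0$ such that
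\begin{equation}\label{count}
k-M_{\bY}(y_k)=\Delta_k+O(1+\Delta_k^2/k)\qquad\text{whenever }1+|\Delta_k|\le c_0k .
\end{equation}
If $y_{k+1}\le x<y_k$, then
\begin{equation}\label{between}
k-M_{\bY}(y_{k+1})\le M_y(x)-M_{\bY}(x)\le k-M_{\bY}(y_k).
\end{equation}
Suppose that $\Delta^*:=1+\max_{k\le l}|\Delta_k|\le c_0l$, and let $k^*:=\lceil\Delta^*/c_0\rceil$. For $y_l\le x<y_{k^*}$ we can use \eqref{count} and \eqref{between}. For $x\ge y_{k^*}$ both counting functions are $O(\Delta^*)$. Thus
\begin{equation}\label{top}
\sup_{x\ge y_l}|M_y(x)-M_{\bY}(x)|\le C\Delta^* .
\end{equation}

\emph{Step 3: proof of (a).} Fix $\delta>0$. By Lemma~\ref{l:time}, the sum $\sum_{j\ge\delta n}|\rho_j-1|$ is bounded. So \eqref{abel} with $l=n$ and \eqref{count} give $M_{\bY}(y_k)=k+o(n)$ uniformly for $k\ge\delta n$. This applies to $y=m$ by Lemma~\ref{l:profile}\,(a). Hence $\bY_{\lceil nt\rceil}\to Q(t)$ locally uniformly, and then the same holds for $y$.

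We next show that $\sum_{j<n}(\rho_j-1)_+\le C$. If $a\ge1$, then $\rho_j\le1$. If $a<1$, then $W_k\ge n^{1-a}k^a$ for $a>0$ and $W_k\ge n\beta_n\log(k+1)$ for $a=0$. So $\sum_{k\le n}1/W_k\le C$, and $k/W_k$ is small when $k/n$ is small. By \eqref{rec} there is $\delta_0\in(0,1/4)$ such that
\begin{equation}\label{glow}
g_k(x)\ge W_kx^p-k\ge cW_k\qquad\text{for }k\le2\delta_0n\text{ and }x\ge Q(1/2)/2 .
\end{equation}
Since $g_j-g_{j+1}\le1$, we get $\rho_j-1\le C/W_{j+1}$ for $j\le\delta_0n$, and Lemma~\ref{l:time} handles the other $j$. Thus \eqref{abel} holds for all $k\le l$ with a constant depending only on $p$ and $q$. Together with \eqref{between} and \eqref{top} for $l=n$, this proves (a).

\emph{Step 4: proof of (b) and (c).} If $j/n\to s\in(0,1)$, then $\xi_j\to Q(s)$. By \eqref{rec}, Lemma~\ref{l:profile}\,(b) and \eqref{ident},
\[
n(1-\rho_j)=\frac{w_{j+1}\xi_j^p-1+\alpha_{j+1}(\xi_j)}{g_{j+1}(\xi_j)/n}\to\frac{L'(s)+\alpha(s)}{L(s)}=\frac{N'(s)}{N(s)} .
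\]
The left side is bounded for $j\ge\delta n$. So $\Pi_{\lceil nt\rceil,\lceil ns\rceil}\to N(t)/N(s)$ uniformly for $\delta\le t\le s\le1$. Now (b) follows from
\[
\Delta_k=T_k-\sum_{j=k}^{n-1}\Pi_{k,j}(1-\rho_j)T_{j+1}.
\]

By (a), applied to $y$ and to $m$, we have $M_y/n\to1-G$ uniformly. So (b), \eqref{count} and \eqref{between} give the convergence in (c) on $\{x<y_l\}$, where $l=\lceil\delta n\rceil$. By \eqref{abel},
\[
\limsup_{n\to\infty}\,\max_{k\le l}\frac{|\Delta_k|}{\eta_n}\le C\Big(|\Psi_T(\delta)|+\max_{s\le\delta}|T(s)-T(\delta)|\Big).
\]
The right side also bounds $|\Psi_T|$ on $(0,\delta]$, and it is arbitrarily small for suitable $\delta$. An application of \eqref{top} finishes the proof.
\end{proof}

Since the $\Pi_{k,j}$ are bounded, the proof also shows that $N(t)\le CN(s)$ for $t\le s$.

\subsection{Proof of Theorem \ref{C} for $p<\infty$}\label{s:finite}

We realize the ordered absolute coordinates of $X^{(n)}$ as $X^*=Y/R$. By Donsker's theorem, $T_{\lceil nt\rceil}(Y)/\sqrt n$ converges in distribution to $B(t)$, where $B(1-\cdot)$ is a standard Brownian motion. By Theorem~\ref{A}, $\sqrt n\log R$ converges in distribution to some $\chi\sim\mathscr N(0,1/p)$. Every subsequence has a further one along which the two converge jointly. By Skorokhod's theorem we may assume that they then converge almost surely.

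Cauchy's mean value theorem gives $e_k(X^*)=E_kR^{-\alpha_k(x_k)}$, where $x_k$ lies between $Y_{k+1}\min\{1,1/R\}$ and $Y_k\max\{1,1/R\}$. The $\alpha_k$ are bounded. So Proposition~\ref{p:lin}\,(a) for $Y$ and Lemma~\ref{l:profile}\,(b) show that, uniformly in $t$,
\[
\frac{T_{\lceil nt\rceil}(X^*)}{\sqrt n}\to B(t)-\chi\int_t^1\alpha .
\]
By \eqref{ident} we have $N(t)\int_t^1\alpha/N=L(t)$. Proposition~\ref{p:lin}\,(b) therefore gives
\[
\frac{\Delta_{\lceil nt\rceil}(X^*)}{\sqrt n}\to\sG(t):=\Psi_B(t)-\chi L(t).
\]
The process $\Psi_B$ is centered Gaussian, and its covariance is the first term in \eqref{cov}. Since $X^*$ is independent of $R$, the process $\sG$ is independent of $\chi$. Dividing characteristic functions in $\Psi_B=\sG+\chi L$, we see that $\sG$ is centered Gaussian with covariance \eqref{cov}. In particular, its law does not depend on the subsequence.

The variance of $\sG(t)$ tends to $0$ as $t\to0$. For $q=\infty$ it equals $t(1-t)$. For $q<\infty$ it is at most $\int_t^1(N(t)/N(s))^2\dd s$, and we use $N(0+)=0$ and bounded convergence. Hence $\liminf_{t\to0}|\sG(t)|=0$ almost surely. Since $G_n-\bG_n=-(M_{X^*}-M_{\bY})/n$ and $\sG$ is symmetric, Proposition~\ref{p:lin}\,(c) proves (ii).

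Next, $M_m=n(1-G)+O(1)$, so that $\bG_n-G=(M_m-M_{\bY})/n+O(1/n)$. By Lemma~\ref{l:profile}\,(a) and Proposition~\ref{p:lin}\,(a),
\[
\|\bG_n-G\|_\infty\le C\big(n^{-1}\log^3n+\beta_n\big).
\]
This is $o(n^{-1/2})$ if $a>1/2$, which proves (i).

If $0<a<1$, we apply Proposition~\ref{p:lin} to $y=m$ with $\eta_n=n^{1-a}$ and the limit $T$ from Lemma~\ref{l:profile}\,(c). Then $\Psi_T=\Upsilon$, and $\Upsilon(0+)=0$ because $N(t)\asymp t^a$. This proves (iii) for $q<\infty$.

If $a=0$, we sum \eqref{lin} for $y=m$ over $\delta n\le k\le2\delta n$. By Lemmas~\ref{l:time} and~\ref{l:profile}\,(d), we find $k\ge\delta n$ with $|\Delta_k(m)|\ge cn\beta_n$. Now \eqref{count} gives $\|\bG_n-G\|_\infty\ge c\beta_n$. \qed

\subsection{Proof of Theorem \ref{C} for $p=\infty$}

Let $b(\tau):=(n/\tau)^{1/q}$ for real $\tau>0$, and $h_k:=H_k'$. The vector $Y$ is uniformly distributed on the set of $y\in\mathcal W$ that lie below the obstacle $(b(k))_k$. With $h_0:=0$,
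\begin{equation}\label{hinf}
\frac1{h_k(x)}=\int_x^{b(k)}\exp\Big(-\int_x^yh_{k-1}\Big)\dd y,\qquad 0\le x<b(k).
\end{equation}
This formula and \eqref{chain} hold for any positive non-increasing obstacle. By induction, lowering the obstacle increases every $h_k$ and, for given $E_1,\dots,E_n$, decreases every $Y_k$.

For a linear obstacle $\ell(k)$, differentiation shows that $Z_k(x)=(\ell(k)-x)(\ell(0)-x)^{k-1}/k!$. This is the Abel polynomial behind a classical formula of Daniels \cite{Dan}. The tangent $\ell$ to $b$ at any point $j$ lies below $b$, and hence
\begin{equation}\label{tangent}
h_k(x)\le\frac{k-1}{\ell(0)-x}+\frac1{\ell(k)-x}\le\frac1{|b'(j)|}+\frac1{\ell(k)-x},\qquad0\le x<\ell(k).
\end{equation}

Put $k_0:=\lceil n/(q+1)\rceil$, $K:=n-k_0$ and $\Theta:=n^{2/5}$. We claim that there is $\lambda\asymp n^{-3/10}$ with
\begin{equation}\label{drift}
|b'(k)|\,h_k(x)\le1-\lambda\qquad\text{for }\Theta\le k\le k_0\text{ and }x\le b(k+\Theta).
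\end{equation}
Take $j=k-c_1\sqrt{k\Theta}$. Then $b(k)-\ell(k)\le Cc_1^2|b'(k)|\Theta$, whereas $b(k)-x\ge c|b'(k)|\Theta$. For a small constant $c_1$, the left side of \eqref{drift} is therefore at most $j/k+C/\Theta\le1-c_1n^{-3/10}+Cn^{-2/5}$. This proves the claim.

\emph{Step 1: $Y_{k_0}$ is close to the obstacle.} Let $d:=b(k_0)-b(k_0+\Theta)\asymp n^{-3/5}$. Let $P(x)$ be the probability that, in a sample of $K$ independent uniform points in $[0,x]$, the $i$th largest is at most $b(k_0+i)$ for every $i$. This is non-increasing in $x$. Since $qk_0\ge K$ and $b$ is uniformly convex on $[k_0,n]$,
\[
b(k_0+i)\ge b(k_0)(1-i/K)+c\,i^2/n^2 .
\]
By Bernstein's inequality, with probability tending to one the $i$th largest point is at most $x(1-i/K+\sqrt i\log n/K)$ for every $i$. The term $\sqrt i\log n/K$ is $o(d)$ for $i\le n^{3/4}$, and $o(i^2/n^2)$ for $i\ge n^{3/4}$. Hence $P(b(k_0)-d)\to1$.

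The density of $Y_{k_0}$ on $[0,b(k_0)]$ is proportional to $Z_{k_0-1}(x)x^KP(x)$. For $x\le b(k_0)-d$ we have $\frac12\le P(x)\le1$. Also $K/x\ge1/|b'(k_0)|-O(1)$, so \eqref{drift} gives
\[
\frac{\mathrm d}{\mathrm dx}\log\big(Z_{k_0-1}(x)x^K\big)=\frac Kx-h_{k_0-1}(x)\ge cn^{7/10}.
\]
Comparing the density at $x$ and at $x+d$, we get $\IP[Y_{k_0}\le b(k_0)-2d]\le2\exp(-cn^{1/10})$.

\emph{Step 2: the large coordinates.} Write $Y_k=b(\tau_k)$, so that $\tau_k\ge k$. Let $\Theta\le k<k_0$. If $\tau_k\ge k+\Theta$, then \eqref{drift} gives
\[
E_k=\int_{\tau_k}^{\tau_{k+1}}h_k(b(\tau))|b'(\tau)|\dd\tau\le(1-\lambda)(\tau_{k+1}-\tau_k).
\]
So $u_k:=(\tau_k-k-\Theta)_+$ satisfies $u_k\le(u_{k+1}+1-(1+\lambda)E_k)_+$ in every case. It follows that
\[
u_k\le u_{k_0}+\max_{i\le j\le n+1}\,\sum_{l=i}^{j-1}\big(1-(1+\lambda)E_l\big).
\]
We have $\IE\,e^{\lambda(1-(1+\lambda)E_l)}=e^\lambda/(1+\lambda+\lambda^2)\le1$. By a union bound, the maximum is at most $3\log n/\lambda=o(\Theta)$ with probability tending to one. Step 1 gives $u_{k_0}\le C\Theta$. Using monotonicity for $k<\Theta$, we conclude that $k\le\tau_k\le k+C\Theta$ for all $k\le k_0$, with probability tending to one. On this event,
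\begin{equation}\label{upper}
\#\{k\le k_0:Y_k>x\}=\min\{nx^{-q},k_0\}+O(n^{2/5})\qquad\text{uniformly in }x .
\end{equation}

\emph{Step 3: the small coordinates.} Given $Y_{k_0}=x$, the vector $(Y_{k_0+1},\dots,Y_n)$ is uniformly distributed below the obstacle $(\min\{b(k),x\})_{k>k_0}$. If $x\ge b(k_0)-2d$, we can place it, by the monotone coupling, between the vectors that belong to the obstacles $\min\{b(k),b(k_0)-2d\}$ and $b(k_0)$. The upper vector is an ordered uniform sample from $[0,b(k_0)]$. The lower one is within total variation distance $1-P(b(k_0)-2d)\to0$ of an ordered uniform sample from $[0,b(k_0)-2d]$.

Center the three counting functions at $K(1-x/b(k_0))_+$ and divide by $\sqrt n$. Since $d=o(n^{-1/2})$, Donsker's theorem gives the same limit for the two outer ones, namely $\sG\circ(1-G)$. They are ordered and have the same continuous limit law, so their difference tends to zero uniformly in probability. Hence the middle one has this limit too. Finally,
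\[
\min\{nx^{-q},k_0\}+K(1-x/b(k_0))_+=n(1-G(x))+O(1),
\]
and adding \eqref{upper} proves the theorem. \qed

\subsection{Proof of Theorem \ref{B}\,(ii)}

By \eqref{cov}, $\sG(t)$ has positive variance for $t<1$ close to $1$. So Theorem~\ref{C} shows that $\|G_n-G\|_\infty/\epsilon_n$ and its reciprocal are bounded in probability. Clearly $\|G_n-G\|_\infty\le2K_n$. In the other direction, the signs attached to the ordered absolute coordinates are independent and uniform. The maximum of the absolute values of their partial sums is $O_\IP(\sqrt n)$, and hence $K_n\le\|G_n-G\|_\infty+O_\IP(n^{-1/2})$. \qed

\subsection{Proof of Theorem \ref{D}}

We have $\|X^{(n)}\|_\infty=Y_1/R$ and $\log R=O_\IP(n^{-1/2})$.

\emph{The case $q<p$.} Use one sequence $E_1,E_2,\dots$ for all $n$. By \eqref{scaling}, the variables $z_k:=n^{-\gamma}Y_k$ solve $\widehat H_k(z_k)=\widehat H_k(z_{k+1})+E_k$ with $z_{n+1}=0$. So each $z_k$ increases with $n$ to a limit $\Xi_k$. If $p=\infty$, then $\Xi_k\le k^{-1/q}$.

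If $p<\infty$, then $\rho_k\le k/(k+1)$ by Lemma~\ref{l:time}. In \eqref{lin} for $y=Y$, the variable $E_k$ is independent of $\rho_k\Delta_{k+1}$. Hence $\IE\,\Delta_1(Y)^2\le\sum_kk^{-2}$. Moreover, $|\Delta_1(m)|\le\sum_k|e_k(m)-1|/k\le C$ by Lemma~\ref{l:profile}\,(a), and $H_1(m_1)=\widehat H_1(n^{-\gamma}Q(1/n))$ is bounded by \eqref{at0}. Thus $\widehat H_1(z_1)$ is bounded in $L^2$, and $\Xi_1<\infty$ almost surely.

In both cases $\widehat H_1(\Xi_1)=\widehat H_1(\Xi_2)+E_1$, with finite and independent summands. So $\Xi_1$ has a density, which proves (i).

\emph{The case $p<q$.} Here $W_k=n^{1-a}\kappa(k)$ and $\kappa(k)\sim k^a/a$. Fix a small $\delta<\delta_0$ and put $l:=\lceil\delta n\rceil$, so that $\sum_{k\le l}1/W_k\le C\delta^{1-a}$. By \eqref{glow} we have $\log(\bY_1/\bY_l)\le C\delta^{1-a}$, and $\bY_l\to Q(\delta)$. Letting $\delta\to0$ gives $\bY_1\to r$. In the same way, $Y_1\to r$ in probability.

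Let $J_k:=\Delta_k(Y)/W_k$. Since $g_1(x)=W_1x^p+O(1)$ and $W_1\to\infty$,
\begin{equation}\label{J1}
J_1=(r^p+o_\IP(1))\log(Y_1/\bY_1).
\end{equation}
By \eqref{rec} and $kw_{k+1}\le W_k$, we have $g_k/W_k-g_{k+1}/W_{k+1}=O(1/W_k)$. So \eqref{lin} and \eqref{glow} show that, with probability tending to one,
\[
J_k=\big(1+O(1/W_k)\big)J_{k+1}+(E_k-1)/W_k\qquad\text{for all }k<l .
\]
Put $v_k:=\sum_{j=k}^{l-1}(E_j-1)/W_j$. Summing the last relation gives, for small $\delta$, first $\max_{k\le l}|J_k|\le2(|J_l|+\max_k|v_k|)$ and then
\begin{equation}\label{J}
|J_1-J_l-v_1|\le C\delta^{1-a}\big(|J_l|+\max_k|v_k|\big).
\end{equation}
By Kolmogorov's inequality, $\max_k|v_k|$ is at most of the order of $(\sum_{j<l}W_j^{-2})^{1/2}$ in probability. By Proposition~\ref{p:lin}\,(b), $\sqrt n\,J_l$ converges in distribution to $a\delta^{-a}\Psi_B(\delta)$. In what follows we let $n\to\infty$ and then $\delta\to0$ in \eqref{J}.

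If $a>1/2$, then $n^{1-a}v_1\to\sum_j(E_j-1)/\kappa(j)$ in $L^2$. If $a=1/2$, then $\sum_{j<l}W_j^{-2}\sim\log n/(4n)$, and $\sqrt{n/\log n}\,v_1$ converges in distribution to $\mathscr N(0,1/4)$ by Lyapunov's theorem. In both cases $J_l$ and $\log R$ are negligible on these scales, and \eqref{J1} gives (ii) and (iii).

If $a<1/2$, then $n\sum_{j<l}W_j^{-2}\le C\delta^{1-2a}$. Moreover, $N(\delta)\sim|\gamma|r^p\delta^a/a$ by \eqref{at0}, so the variance of $a\delta^{-a}\Psi_B(\delta)$ tends to $\gamma^2r^{2p}\int_0^1N^{-2}<\infty$. By \eqref{J1},
\[
\sqrt n\log(Y_1/\bY_1)\tod\mathscr N\Big(0,\gamma^2\int_0^1N^{-2}\Big).
\]
The left side is the sum of the independent variables $\sqrt n\log(\|X^{(n)}\|_\infty/\bY_1)$ and $\sqrt n\log R$. Dividing characteristic functions gives the convergence in (iv).

It remains to see that $\sigma^2>0$. The function $\alpha$ takes values in $[p_-,p_+]$ by Lemmas~\ref{l:space} and~\ref{l:profile}\,(b). So \eqref{QL} and \eqref{ident} give $\int_0^1\alpha^2=p\int_0^1\theta=p$ and $\int_0^1\alpha/N=1/|\gamma|$. As $\alpha N$ is not constant, the Cauchy--Schwarz inequality yields $\gamma^{-2}<p\int_0^1N^{-2}$. \qed

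\subsection{Proof of Corollaries \ref{pmb} and \ref{volume}}

For exchangeable coordinates, weak convergence in probability of the empirical distribution to a deterministic limit is equivalent to convergence of all finite marginals to the product measure \cite[Proposition I.2.2]{Szn}. So Corollary~\ref{pmb} follows from Theorem~\ref{B}.

For Corollary~\ref{volume} let $h_k:=H_k'=\varphi_kZ_{k-1}/Z_k$. We first show that $h_n(0)\sim nG'(0)$.

Let $p<\infty$, $t\in(\frac12,1)$, $k=\lceil nt\rceil$ and $x=Q(t)$. By Lemmas~\ref{l:space} and~\ref{l:time},
\[
\Big|\log\frac{h_k(x)}{h_k(0)}\Big|=\Big|H_k(x)-H_{k-1}(x)-\frac{w_kx^p}p\Big|\le C\Big(\frac{g_k(x)}k+x^p\Big),\qquad\Big|\log\frac{h_n(0)}{h_k(0)}\Big|\le C(1-t).
\]
Lemma~\ref{l:profile}\,(b) gives $g_k(x)/n\to L(t)$ and $h_k(x)/n\to L(t)/Q(t)$. Letting $t\to1$ and using \eqref{at1} proves the claim.

Let $p=\infty$. Induction in \eqref{hinf} gives $h_k(x)\ge(k-k_0+1)/(b(k_0)-x)$ for $k\ge k_0$. Hence $h_n(0)\ge(1+o(1))\,nG'(0)$. For $j=nt$ with $t>\frac1{q+1}$, the value $\ell(n)$ of the tangent is a positive constant. So \eqref{tangent} gives $h_n(0)\le nqt^{1+1/q}+O_t(1)$, and $qt^{1+1/q}\to G'(0)$ as $t\downarrow\frac1{q+1}$. This proves the claim for $p=\infty$.

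By \eqref{scaling}, it follows that in dimension $n$ we have $h_k(0)=(1+o(1))\,G'(0)\,ks_k/s_n$ as $k\to\infty$, uniformly in $n\ge k$. Therefore
\[
Z_n(0)^{-1/n}=\Big(\prod_{k=1}^nh_k(0)\Big)^{1/n}\sim G'(0)\,n\,e^{-1-\gamma}.
\]
Integrating over level sets, $\vol_n(\lo)=2^nn!\,Z_n(0)/I_n$, where $I_n=(p/n)^{n/p}\Gamma(1+n/p)$ for $p<\infty$ and $I_n=1$ for $p=\infty$. Since $I_n^{1/n}\to e^{-1/p}$, we obtain $\vol_n(\lo)^{1/n}\to2e^{1/q}/G'(0)$.

Finally, $1/G'(0)$ equals $(q+1)^{1+1/q}/q$ for $p=\infty$ and $q^{1/q}\Gamma(1+1/q)$ for $p=q$. This gives the stated limit of the ratio. It exceeds $1$ because $\log\Gamma(1+s)<\int_0^s\log(1+v)\dd v<(1+s)\log(1+s)$ for $s>0$. \qed

\begin{thebibliography}{99}
\small
\bibitem{BGMN} F.~Barthe, O.~Gu\'edon, S.~Mendelson, and A.~Naor. A probabilistic approach to the geometry of the $\ell_p^n$-ball. \emph{Ann. Probab.}, 33(2):480--513, 2005.
\bibitem{Dan} H.~E. Daniels. The statistical theory of the strength of bundles of threads. I. \emph{Proc. Roy. Soc. London Ser. A}, 183:405--435, 1945.
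\bibitem{DV} A.~Dole\v zalov\'a and J.~Vyb\'iral. On the volume of unit balls of finite-dimensional Lorentz spaces. \emph{J. Approx. Theory}, 255:105407, 2020.
\bibitem{KP} Z.~Kabluchko and J.~Prochno. The maximum entropy principle and volumetric properties of Orlicz balls. \emph{J. Math. Anal. Appl.}, 495(1):124687, 2021.
\bibitem{KPS} Z.~Kabluchko, J.~Prochno, and M.~Sonnleitner. A probabilistic approach to Lorentz balls $\ell_{q,1}^n$. \emph{J. Funct. Anal.}, 288(1):110682, 2025. arXiv:2303.04728.
\bibitem{KPT} Z.~Kabluchko, J.~Prochno, and C.~Th\"ale. High-dimensional limit theorems for random vectors in $\ell_p^n$-balls. \emph{Commun. Contemp. Math.}, 21(1):1750092, 2019.
\bibitem{MP} S.~Matzberger and J.~Prochno. Large deviations and the asymptotic geometry of Lorentz balls. arXiv:2611.20761, 2026.
\bibitem{RR} S.~T. Rachev and L.~R\"uschendorf. Approximate independence of distributions on spheres and their stability properties. \emph{Ann. Probab.}, 19(3):1311--1337, 1991.
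\bibitem{Ren} A.~R\'enyi. On the theory of order statistics. \emph{Acta Math. Acad. Sci. Hungar.}, 4:191--231, 1953.
\bibitem{SZ} G.~Schechtman and J.~Zinn. On the volume of the intersection of two $L_p^n$ balls. \emph{Proc. Amer. Math. Soc.}, 110(1):217--224, 1990.
\bibitem{Szn} A.-S. Sznitman. Topics in propagation of chaos. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX---1989}, volume 1464 of \emph{Lecture Notes in Math.}, pages 165--251. Springer, Berlin, 1991.
\end{thebibliography}

\end{document}
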